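\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}
\newcommand{\mA}{\mathscr{A}_{TT}}

\begin{document}

\title{Double Transverse-Spin Asymmetries for Drell-Yan Pairs\\
at Measured $Q_T$ in $p\bar{p}$ Collisions:\\
All Orders at Next-to-Leading Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the double-spin asymmetry of the transversely polarized Drell-Yan process at measured transverse momentum $Q_T$ of the lepton pair, to all orders in $\alpha_s$. The difference between the unpolarized and polarized partonic cross sections is a sum of squares of amplitudes that vanish in the eikonal limit, so it is suppressed by two powers near threshold. As a result, the asymmetry of the Mellin moments in $p\bar p$ collisions is independent of $Q_T$ and free of QCD corrections, up to terms of order $1/N^2$. This sharpens an approximate relation found at next-to-leading logarithmic accuracy, and it fixes the next-to-leading-power terms of the polarized cross section at N$^3$LO and beyond. At fixed momentum fractions, the leading $Q_T$ dependence of the asymmetry is expressed through unpolarized cross sections and, at small $Q_T$, through the Collins-Soper kernel. The $1/N^2$ term is obtained in closed form at one loop and does not vanish.
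\end{abstract}

Drell-Yan (DY) production of a lepton pair with mass $Q$ and rapidity $y$ in transversely polarized collisions, $p^{\uparrow}\bar p^{\uparrow}\to l^+l^-X$, measures the transversity $\delta q$ through the asymmetry~\cite{RS}
\begin{equation}
A_{TT}=\frac{\Delta_T d\sigma/d\omega}{d\sigma/d\omega}
=\frac{\cos(2\phi)}{2}\,
\frac{\sum_q e_q^2\,\delta q(x_1,Q^2)\,\delta q(x_2,Q^2)+\cdots}
{\sum_q e_q^2\,q(x_1,Q^2)\,q(x_2,Q^2)+\cdots}\ .
\label{eq:att}
\end{equation}
Here $(\Delta_T)d\sigma=(d\sigma^{\uparrow\uparrow}\pm d\sigma^{\uparrow\downarrow})/2$, with the lower sign for $\Delta_T$, $d\omega=dQ^2dy\,d\phi$, and $x_{1,2}=(Q/\sqrt S)e^{\pm y}$ for CM energy $\sqrt S$. The lepton azimuth $\phi$ is measured from the spin axis, in the rest frame of the pair reached by a longitudinal and then a transverse boost. The experiments proposed for GSI~\cite{PAX} would probe (\ref{eq:att}) in the valence region. The QCD corrections denoted by the ellipses have long been known at next-to-leading order (NLO)~\cite{VW,NLO}. The polarized cross section has now been obtained at NNLO, integrated over $y$ and over the transverse momentum $Q_T$ of the pair~\cite{NNLO}. The terms of leading power at partonic threshold are spin independent~\cite{SSVY}, as the calculation of \cite{NNLO} confirms.

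For measured $Q_T$ one considers $\mA(Q_T)=[\Delta_Td\sigma/d\omega dQ_T]/[d\sigma/d\omega dQ_T]$. Kawamura, Kodaira and Tanaka~\cite{KT} evaluated it with $Q_T$ resummation~\cite{CSS} at next-to-leading logarithmic (NLL) accuracy. They found $\mA(Q_T)\simeq A_{TT}$ at GSI, and traced this to a saddle-point formula and to the numerically weak scale dependence of $\delta u/u$. The coefficient functions $\delta C$ that enter the resummation have since been calculated at two~\cite{GSV} and three~\cite{Zhu} loops, and their leading large-$x$ terms are known to be spin independent at all orders~\cite{largex}. We show that the spin independence extends, at every order in $\alpha_s$, to the {\em next-to-leading} power of the full $Q_T$-differential cross section, and that it stops there.

We write
\begin{equation}
\frac{d\sigma}{d\omega dQ_T}=\sigma_0\,W(x_1,x_2,Q_T),\qquad
\frac{\Delta_Td\sigma}{d\omega dQ_T}=\sigma_0\,\frac{\cos(2\phi)}{2}\,\delta W(x_1,x_2,Q_T),
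\end{equation}
with $\sigma_0=2\alpha^2/(3N_cSQ^2)$. As in joint resummation~\cite{LSV}, we take moments at fixed $Q$:
\begin{align}
W(N_1,N_2,b)&=\int dx_1dx_2\,x_1^{N_1-1}x_2^{N_2-1}\int dQ_T\,J_0(bQ_T)\,W(x_1,x_2,Q_T)\nonumber\\
&=\sum_{i,j}w_{ij}(N_1,N_2,b)\,f_{i/p}(N_1,\mu^2)\,f_{j/\bar p}(N_2,\mu^2).
\label{eq:mom}
\end{align}
The same formula defines $\delta W$ and $\delta w_{ij}$ in terms of the transversities, with $w_{q\bar q}=\delta w_{q\bar q}=e_q^2$ at lowest order. We use massless quarks and the $\overline{\rm MS}$ scheme. The threshold limit is $N_1\sim N_2\sim N\to\infty$ with $bQ/N$ fixed. The value $b=0$ is allowed and corresponds to (\ref{eq:att}). For $bQ\gg N$ we use the resummation formula~\cite{CSS}
\begin{equation}
W=e^{S(b,Q)}\sum_qH_q\,F_q(N_1,b)F_q(N_2,b),\qquad
F_q=\sum_jC_{qj}(N)\,f_j(N,b_0^2/b^2),
\label{eq:css}
\end{equation}
where $b_0=2e^{-\gamma_E}$. The Sudakov exponent $S(b,Q)$ and the squared form factor $H_q$ are the same in $\delta W$, for which $C\to\delta C$ and $f\to\delta f$. Throughout, $O(N^{-k})$ denotes a quantity bounded, at each order in $\alpha_s$, by $N^{-k}$ times a power of $\ln N$.

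Our result for the partonic cross sections, the anomalous dimensions $(\delta)\gamma$, and the coefficient functions is that, to all orders in $\alpha_s$,
\begin{equation}
\delta w_{q\bar q}-w_{q\bar q}=O(N^{-2}),\quad
\delta\gamma_{qq}-\gamma_{qq}=O(N^{-2}),\quad
\delta C_{qq}-C_{qq}=O(N^{-2}).
\label{eq:main}
\end{equation}
Suppose further that the $u$ quark dominates, in the sense that $\delta u(N)=O(u(N))$ and all other distributions in the proton are $O(u(N)/N)$. Then
\begin{equation}
\frac{\delta W(N_1,N_2,b)}{W(N_1,N_2,b)}=\rho(N_1)\,\rho(N_2)+O(N^{-2}),\qquad
\rho(N)=\frac{\delta u(N,\mu^2)}{u(N,\mu^2)},
\label{eq:had}
\end{equation}
and $\rho$ is independent of $\mu$ to the same accuracy. The right-hand side contains neither $b$ nor $Q$ nor $\alpha_s$. This is the all-order form of the relation $\mA(Q_T)\simeq A_{TT}$, and it involves no saddle-point approximation.

The suppression in (\ref{eq:main}) is related to the Burnett-Kroll theorem for one soft photon and its polarized extension~\cite{BK}. It is also related to helicity retention at large $x$, which has been observed in the helicity kernels through three loops~\cite{BBS}. For the anomalous dimensions it is expected from reciprocity~\cite{DMS}, which we do not assume. Our derivation applies to any number of loops and emitted partons, and rests on three standard results in $d=4-2\epsilon$ dimensions, which we quote.

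(i) {\em Mass factorization}~\cite{fact}. The unsubtracted partonic cross sections are
\begin{equation}
\hat w_{ij}=\sum_{k,l}w_{kl}\,\Gamma_{ki}(N_1)\,\Gamma_{lj}(N_2),
\label{eq:mf}
\end{equation}
and likewise in the polarized case. The $w_{kl}$ are regular at $\epsilon=0$, while $\Gamma-1$ consists of pure poles whose simple pole determines $\gamma$. The diagonal elements of $\Gamma$ and $\delta\Gamma$ are $O(1)$, and the off-diagonal elements of $\Gamma$ are $O(1/N)$~\cite{offdiag}.

(ii) {\em Soft factorization}~\cite{FS,BBJV}. Let a final state $X$ consist of $n$ partons with momenta of order $\lambda Q$. The leading term of the amplitude, of order $\lambda^{-n}$, is the non-radiative amplitude times a matrix element $\mathcal S_X$ of Wilson lines. The factor $\mathcal S_X$ acts on the colors of the incoming partons but not on their spins.

(iii) {\em Expansion by regions}~\cite{BBJV,Ma}. The expansion in $\lambda$ is a sum of contributions in which each loop momentum is hard, soft, or collinear to one of the beams. It may be integrated term by term over the $d$-dimensional phase space~\cite{ADDM}.

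To see why the next-to-leading power drops out, we first write the difference of the cross sections as a sum of squares. Take the spins along the $x$ axis and the beams along the $z$ axis. Let $M^i_X$ be the amplitude for $q\bar q\to\gamma^*X$ with photon polarization $i=x,y,z$ in the rest frame of the pair, regarded as a row vector in the space of the two incoming spins. Let $T$ be the product of the two transverse-spin operators, and let $\Pi_\pm=(1\pm T)/2$ project on parallel and antiparallel spins. Each spin operator is $\gamma_5\gamma\cdot s$, which on a massless spinor equals $\pm i\gamma\cdot s'$, with $s'$ the transverse vector orthogonal to $s$. Hence $T$ is Hermitian with $T^2=1$ also in $d$ dimensions, with no ambiguity from $\gamma_5$.

For lepton direction $\mathbf n=(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$, the lepton tensor is $\delta^{ij}-n^in^j$. Contracting it with a tensor $h^{ij}$ and averaging over $\cos\theta$ gives
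\[
\tfrac23\Bigl[h^{xx}+h^{yy}+h^{zz}+\tfrac12\cos(2\phi)\,(h^{yy}-h^{xx})-\tfrac12\sin(2\phi)\,(h^{xy}+h^{yx})\Bigr].
\]
The unpolarized cross section is the $\phi$-independent term with $h^{ij}=M^iM^{j\dagger}$. The polarized one is the $\cos(2\phi)$ term with $h^{ij}=M^iTM^{j\dagger}$. Therefore
\[
\hat w_{q\bar q}=\int_X\bigl(\|M_X^x\|^2+\|M_X^y\|^2+\|M_X^z\|^2\bigr),\qquad
\delta\hat w_{q\bar q}=\int_X\bigl(M_X^yTM_X^{y\dagger}-M_X^xTM_X^{x\dagger}\bigr),
\]
where $\int_X$ is the sum over final states, including the common normalization and the weight in (\ref{eq:mom}). Inserting $1=\Pi_++\Pi_-$ and $T=\Pi_+-\Pi_-$, we obtain the exact identity
\begin{equation}
\hat w_{q\bar q}-\delta\hat w_{q\bar q}
=\int_X\Bigl(2\|M^x_X\Pi_+\|^2+2\|M^y_X\Pi_-\|^2+\|M^z_X\|^2\Bigr).
\label{eq:sos}
\end{equation}
For the Born amplitude $B^i=\bar v\gamma^iu$, current conservation gives $B^z=0$. Parallel spins have $J_x=\pm1$ and so produce only $y$ polarization, while antiparallel spins have $J_x=0$ and produce only $x$ polarization. Thus
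\begin{equation}
B^x\Pi_+=B^y\Pi_-=B^z=0 .
\label{eq:born}
\end{equation}

Next we count powers. Let $K$ be the total momentum of $X$, with $K^\pm=K^0\pm K^3$ in the frame $y=0$. The partonic counterparts of $x_{1,2}$ satisfy $1-z_{1,2}\simeq K^\pm/Q$, so the weight in (\ref{eq:mom}) becomes $e^{-(N_1K^++N_2K^-)/Q}J_0(bK_T)$. This forces all emitted partons to be soft, with $\lambda\sim1/N$. The non-radiative amplitude is the quark form factor $\mathcal F$ times $B^i$, so (ii) gives
\begin{equation}
M^i_X=\lambda^{-n}\bigl[\mathcal F\,\mathcal S_X\,B^i+O(\lambda)\bigr].
\label{eq:soft}
\end{equation}
Here $\mathcal S_X$ is evaluated at the rescaled momenta, and each term may carry a factor $\lambda^{-r\epsilon}$ with integer $r$.

It is essential that the remainder in (\ref{eq:soft}) is $O(\lambda)$ and not $O(\lambda^{1/2})$. By (iii), half-integer powers have only two sources. The first is the spinors of the emitted fermions, each of order $\lambda^{1/2}$. For a $q\bar q$ initial state their number is even. The second is the transverse components $\ell_\perp\sim\lambda^{1/2}Q$ of collinear loop momenta. The remaining dependence of the integrand is on integer powers of $\lambda$, so reversing the sign of $\lambda^{1/2}$ is equivalent to reversing all these $\ell_\perp$. The latter is a change of integration variables, and the odd terms integrate to zero.

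By (\ref{eq:born}), the leading term of (\ref{eq:soft}) is absent from all three amplitudes in (\ref{eq:sos}). Each of them is thus $O(\lambda^{1-n})$, and they vanish identically for $n=0$. The phase space of $n$ soft partons scales as $\lambda^{2n(1-\epsilon)}$. Integrating term by term, we find
\begin{equation}
\hat w_{q\bar q}-\delta\hat w_{q\bar q}=O(N^{-2})
\label{eq:bare}
\end{equation}
for every coefficient of the Laurent expansion in $\epsilon$. No knowledge of the $O(\lambda)$ term in (\ref{eq:soft}) is needed. Its interference with the leading term, which makes up the next-to-leading power of each cross section, cannot appear in (\ref{eq:sos}). If the initial state is not a $q\bar q$ pair of one flavor, there is no non-radiative amplitude; for two gluons this is Furry's theorem. The expansion then starts at relative order $\lambda^{1/2}$ or higher, and $(\delta)\hat w_{ij}=O(1/N)$.

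We now subtract the collinear poles. Inverting (\ref{eq:mf}) shows that $w_{ij}=O(1/N)$ for the non-annihilation channels. In the polarized case chirality allows only one such channel, $qq$ with its conjugate, and one off-diagonal element, $\delta\Gamma_{\bar qq}$. Suppose that both are $O(1/N)$ below order $\alpha_s^m$. At order $\alpha_s^m$, (\ref{eq:mf}) gives
\[
\delta w^{(m)}_{qq}+e_q^2\bigl[\delta\Gamma^{(m)}_{\bar qq}(N_1)+\delta\Gamma^{(m)}_{\bar qq}(N_2)\bigr]=O(1/N).
\]
The first term is regular in $\epsilon$ and the second consists of pure poles, so each obeys the bound separately. Setting $N_1=N_2$ in the second completes the induction.

In (\ref{eq:mf}) for the $q\bar q$ channel, every term with $(k,l)\ne(q,\bar q)$ contains either two off-diagonal factors $\Gamma$, or one such factor and a non-annihilation cross section. These terms are all $O(N^{-2})$, and (\ref{eq:bare}) becomes
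\begin{equation}
w_{q\bar q}\,\Gamma_{qq}(N_1)\Gamma_{qq}(N_2)-\delta w_{q\bar q}\,\delta\Gamma_{qq}(N_1)\delta\Gamma_{qq}(N_2)=O(N^{-2}).
\label{eq:diag}
\end{equation}
Put $U=w_{q\bar q}-\delta w_{q\bar q}$ and $V=\Gamma_{qq}-\delta\Gamma_{qq}$, which vanish at lowest order. If they are $O(N^{-2})$ below order $\alpha_s^m$, then (\ref{eq:diag}) gives
\[
U^{(m)}+e_q^2\bigl[V^{(m)}(N_1)+V^{(m)}(N_2)\bigr]=O(N^{-2}).
\]
Separating poles from regular terms again, we get $U,V=O(N^{-2})$ at all orders. These are the first two relations in (\ref{eq:main}).

The same reasoning applies to the coefficient functions. Let $\mathcal M_X=\langle X|\chi(0)|q(p)\rangle$, with $\chi$ the quark field dressed by its Wilson line. This is a matrix from the spin of the incoming quark to that of the active quark. With $\tau$ the transverse-spin operator, the partonic transverse-momentum-dependent distributions, averaged over azimuth, are
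\[
\hat F=\int_X{\rm Tr}\,\mathcal M_X^\dagger\mathcal M_X,\qquad
\delta\hat F=\int_X{\rm Tr}\,\tau\mathcal M_X^\dagger\tau\mathcal M_X,
\]
so that
\begin{equation}
\hat F-\delta\hat F=\frac12\int_X\bigl\|[\tau,\mathcal M_X]\bigr\|^2 .
\label{eq:tmd}
\end{equation}
For momentum fraction $z\to1$ we have $K^2\le(1-z)\,2p\cdot K$. By longitudinal boost invariance this is the soft limit with $\lambda=1-z$, whatever the value of $p\cdot K$. The leading term of $\mathcal M_X$ commutes with $\tau$, and the next is again of relative order $\lambda$. The rapidity regulator can be chosen to depend only on $K$~\cite{LNZ}, and the soft and ultraviolet subtractions are common factors. Hence (\ref{eq:tmd}) is $O(N^{-2})$, while distributions with a change of parton species are $O(1/N)$, as before. The matching relation $\hat F_{q/j}=\sum_kC_{qk}\Gamma_{kj}$ and its polarized version then give $(\delta)C_{qj}=O(1/N)$ for $j\ne q$. They also give $C_{qq}\Gamma_{qq}-\delta C_{qq}\delta\Gamma_{qq}=O(N^{-2})$. Since $V=O(N^{-2})$, the last relation in (\ref{eq:main}) follows.

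Finally, under $u$-quark dominance, each term of (\ref{eq:mom}) other than $(i,j)=(u,\bar u)$ contains either two suppressed distributions, or one of them and a non-annihilation cross section. It is therefore of relative order $N^{-2}$. The same counting applies to (\ref{eq:css}) and to the evolution equations. Together with (\ref{eq:main}), this establishes (\ref{eq:had}) and $d\rho/d\ln\mu^2=O(N^{-2})$.

The fixed-order calculations~\cite{VW,NLO,NNLO} use the lepton azimuth $\phi_l$ in the hadronic CM frame, and (\ref{eq:main}) holds for this choice too. Indeed, the lepton transverse momentum is $\mathbf Q_T/2+\mathbf v$, where $\mathbf v$ is odd in $\mathbf n$, has length $\simeq(Q/2)\sin\theta$, and has azimuth $\phi+O(Q_T^2/Q^2)$. The lepton tensor is even in $\mathbf n$, so the weight $\cos(2\phi_l)$ may be symmetrized in $\mathbf v$. It then differs from $\cos(2\phi)$ by $O(\min[1,Q_T^2/v^2])$, whose angular average is $O(\lambda^2\ln\lambda)$.

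At $b=0$ and $N_1=N_2$, (\ref{eq:main}) thus states that the polarized and unpolarized $q\bar q$ coefficient functions for the mass distribution differ by $O((1-z)\ln^k(1-z))$, with $z=z_1z_2$. At N$^3$LO the polarized function has, to our knowledge, not been calculated. Its terms $\ln^k(1-z)$, $k=0,\dots,5$, including the constant, can now be taken over from the unpolarized result~\cite{DDM}, along with the soft-virtual terms. The same holds for the $\ln(1-z)$ and constant terms of the transversity kernel at four loops and beyond. At lower orders, (\ref{eq:main}) agrees with the one-loop difference of kernels, $(\alpha_sC_F/2\pi)(1-z)$, and with the two-loop kernels~\cite{NLO}, whose difference also vanishes linearly at $z=1$.

Another consequence concerns the asymmetry at fixed $x_{1,2}$. Suppose that, at some scale $\mu$,
\[
u(x)\propto(1-x)^{\eta}\,[1+O(1-x)],\qquad
\frac{\delta u(x)}{u(x)}=a\bigl[1-h(1-x)+O((1-x)^2)\bigr].
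\]
Then $\rho(N)=a[1-\nu/N+O(N^{-2})]$ with $\nu=(1+\eta)h$. Although $\eta$ and $h$ evolve, $a$ and $\nu$ are independent of $\mu$ to all orders. Division of a moment by $N$ corresponds to the operation $\int_x^1dx'/x'$. The terms of the threshold expansion are homogeneous up to logarithms, so the power counting carries over to $1-x_{1,2}\sim Q_T/Q\sim\lambda$. Inverting (\ref{eq:had}), we obtain, up to logarithms in the remainder,
\begin{equation}
\mA(Q_T)=\frac{\cos(2\phi)}{2}\,a^2\bigl[1-\nu\,(L_1+L_2)\bigr]+O(\lambda^2),
\label{eq:x}
\end{equation}
\[
L_1=\int_{x_1}^1\frac{dx'}{x'}\frac{W(x',x_2,Q_T)}{W(x_1,x_2,Q_T)},\qquad
L_2=\int_{x_2}^1\frac{dx'}{x'}\frac{W(x_1,x',Q_T)}{W(x_1,x_2,Q_T)} .
\]
Here $W$ is understood as integrated over a bin in $Q_T$ of width of order $\lambda Q$. When the bin covers all $Q_T$, (\ref{eq:x}) gives $A_{TT}$. The $L_i$ are $O(\lambda)$ and involve only unpolarized cross sections at the same $Q$ and lower $S$. The relation $\mA(Q_T)=A_{TT}$ is therefore exact through $O(\lambda)$ if $\nu=0$. Otherwise its $O(\lambda)$ violation is fixed by $a$, $\nu$ and unpolarized data, with no spin-dependent radiative correction.

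In the region of (\ref{eq:css}), the $L_i$ can be evaluated in closed form. It is known that $F_u(N,b)\propto N^{-\mathcal K(b,\mu)}u(N,\mu^2)[1+O(1/N)]$ to all orders~\cite{largex}. Here $\mathcal K=-(\alpha_sC_F/\pi)\ln(b^2\mu^2/b_0^2)+\cdots$ is the Collins-Soper kernel, which is available through four loops~\cite{K4}. The Bessel-weighted cross section~\cite{BGMP}, $W(x_1,x_2,b)=\int dQ_TJ_0(bQ_T)W$, then behaves as $[(1-x_1)(1-x_2)]^{\eta+\mathcal K}$. For $1+\eta+\mathcal K>0$ this gives $L_i=(1-x_i)/(1+\eta+\mathcal K)$, and
\begin{equation}
\frac{\delta W(x_1,x_2,b)}{W(x_1,x_2,b)}
=a^2\left[1-\frac{\nu\,(2-x_1-x_2)}{1+\eta(\mu)+\mathcal K(b,\mu)}\right]+O(\lambda^2).
\label{eq:cs}
\end{equation}
The sum $\eta+\mathcal K$ is independent of $\mu$, and (\ref{eq:cs}) holds at any logarithmic accuracy. For $\mu=b_0/b$ one has $\mathcal K=O(\alpha_s^2)$. Dropping $\mathcal K$ and setting $b$ to its saddle-point value reproduces the large-$x$ form of the NLL formula of \cite{KT}.

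It remains to show that the power $N^{-2}$ cannot be improved. For this we need the tree process $q(p_1)\bar q(p_2)\to l\bar l\,g(k)$, first calculated with transverse spins in \cite{VW}. For fixed gluon and lepton helicities, the two quark-helicity amplitudes are $\langle p_2l\rangle^2/D$ and $\langle p_1l\rangle^2/D$ up to a sign, with $D=\langle p_1k\rangle\langle kp_2\rangle\langle l\bar l\rangle$~\cite{Dixon}. The other helicities follow by parity and $l\leftrightarrow\bar l$. The polarized cross section is the interference of these two amplitudes. Writing transverse vectors as complex numbers, its ratio to the unpolarized one is
\begin{equation}
\frac{2\hat s\,{\rm Re}\,(l_T^2+\bar l_T^{\,2})}{\sum_{i=1,2}\bigl[(2p_i\cdot l)^2+(2p_i\cdot\bar l)^2\bigr]}\ ,
\qquad \hat s=2p_1\cdot p_2 .
\label{eq:tree}
\end{equation}
Put $k=\xi_1p_1+\xi_2p_2+k_\perp$, so that $Q_T^2=\hat s\xi_1\xi_2$ and $M_T^2\equiv Q^2+Q_T^2=\hat s(1-\xi_1)(1-\xi_2)$. With $\psi$ the azimuth of the pair,
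\[
l_T+\bar l_T=Q_Te^{i\psi},\qquad
l_T-\bar l_T=\tfrac12\sin\theta\,\bigl[(M_T+Q)e^{i\phi}+(M_T-Q)e^{i(2\psi-\phi)}\bigr].
\]
Averaged over $\cos\theta$ and $\psi$, the numerator of (\ref{eq:tree}) becomes $\hat s(M_T+Q)^2\cos(2\phi)/6$, and the denominator becomes $\frac23\hat s^2[(1-\xi_1)^2+(1-\xi_2)^2]$. Up to a common factor $1+O(\lambda)$, the two cross sections thus have the measure $e_q^2(\alpha_sC_F/2\pi)\,d\xi_1d\xi_2/(\xi_1\xi_2)$, with weights that differ by
\begin{equation}
(1-\xi_1)^2+(1-\xi_2)^2-\frac{(M_T+Q)^2}{2\hat s}
=\xi_1^2+\xi_2^2+\kappa\,\xi_1\xi_2+O(\lambda^3),\qquad\kappa=-1 .
\label{eq:diff}
\end{equation}
If $\phi_l$ is used in place of $\phi$, the coefficient of the $\cos(2\phi_l)$ modulation in ${\rm Re}\,(l_T^2+\bar l_T^{\,2})$ is the average of $|l_T|^2+|\bar l_T|^2-2Q_T^2\sin^2(\phi_l-\psi)$. This is $(Q^2-Q_T^2)/3$ at small $Q_T$, in place of $(M_T+Q)^2/12\simeq(Q^2+Q_T^2/2)/3$, and it changes $\kappa$ to $+2$.

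In $d$ dimensions the measure acquires a factor $(\mu^2/Q^2\xi_1\xi_2)^{\epsilon}$. The residues of the collinear poles are the differences of the $d$-dimensional kernels, $(1-\epsilon)\xi_i+O(\epsilon^2)$. At $b=0$ the $\xi_1^2$ term of (\ref{eq:diff}) therefore contributes
\[
(1-\epsilon)\,\Gamma(2-\epsilon)\Gamma(-\epsilon)\,\frac{(N_1N_2\mu^2/Q^2)^\epsilon}{N_1^2}
=\frac1{N_1^2}\Bigl[-\frac1\epsilon+2-2\gamma_E-\ln\frac{N_1N_2\mu^2}{Q^2}\Bigr]+O(\epsilon).
\]
Let $r=b^2Q^2/(4N_1N_2)$. Expanding $J_0(bQ\sqrt{\xi_1\xi_2})$ adds to the bracket the finite sum $\sum_{m\ge1}(-r)^m(m+1)/m=-\ln(1+r)-r/(1+r)$, which extends analytically to all $r>0$. The $\kappa$ term gives $\kappa/[N_1N_2(1+r)]$ in the same way. After subtraction of the poles,
\begin{align}
w_{q\bar q}-\delta w_{q\bar q}=e_q^2\frac{\alpha_sC_F}{2\pi}\biggl\{&
\Bigl(\frac1{N_1^2}+\frac1{N_2^2}\Bigr)\Bigl[\ln\frac{\mu_*^2}{\mu^2}+1+\frac1{1+r}\Bigr]\nonumber\\
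&+\frac{\kappa}{N_1N_2(1+r)}\biggr\}+O(\alpha_sN^{-3},\alpha_s^2N^{-2}),
\label{eq:oneloop}
\end{align}
where $1/\mu_*^2=e^{2\gamma_E}N_1N_2/Q^2+b^2/b_0^2$.

Two limits check this result. For $r\to\infty$ the scale $\mu_*$ tends to $b_0/b$, and the constant reproduces the known difference $C_{qq}-\delta C_{qq}=(\alpha_sC_F/2\pi)(1-z)$~\cite{GSV}. For $b=0$, $N_1=N_2$, $\mu=Q$ and $\kappa=2$, the braces are the leading moment of $4(1-z)\ln(1-z)+2(1-z)$. This is the $z\to1$ limit of the difference of the NLO coefficient functions~\cite{NLO},
\[
4(1-z)\ln(1-z)-2(1-z)\ln z+\frac{6z\ln^2z}{1-z}-4(1-z).
\]

The gluon distribution $g$ enters only the unpolarized cross section. For a gluon in the first beam, the soft-quark measure is $e_q^2(\alpha_sT_F/2\pi)\,d\xi_1d\xi_2/\xi_2$, whose $b$-dependent part integrates to $-e_q^2(\alpha_sT_F/2\pi)\ln(1+r)/N_1$. Combining this with (\ref{eq:oneloop}), the ratio $R(b)=\delta W/W$ in (\ref{eq:had}) satisfies, for $a\neq0$ and at order $\alpha_sN^{-2}$,
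\begin{align}
\frac{R(b)}{R(0)}-1=\frac{\alpha_s}{2\pi}\biggl\{&
C_F\Bigl(\frac1{N_1^2}+\frac1{N_2^2}\Bigr)\Bigl[\ln(1+r)+\frac r{1+r}\Bigr]
+\frac{C_F\,\kappa\,r}{N_1N_2(1+r)}\nonumber\\
&+T_F\ln(1+r)\sum_{i=1,2}\frac{g(N_i)}{N_i\,u(N_i)}\biggr\}.
\label{eq:ratio}
\end{align}
This is strictly positive for $b>0$ with either definition of the azimuth, so the power in (\ref{eq:had}) is optimal. Its coefficient is small. For $\alpha_s=0.3$, $Q=4$~GeV, $b=1$~GeV$^{-1}$, $N_1=N_2=4$ and $\kappa=-1$, (\ref{eq:ratio}) is about $0.003\,(1+g/u)$. This value is only indicative at so moderate an $N$.

The results above are statements at leading twist and order by order in $\alpha_s$. They do not bound the resummed remainder at moderate $x$. A nonperturbative smearing factor $e^{-g_{NP}b^2}$ common to both cross sections, as used in \cite{KT}, leaves (\ref{eq:had}), (\ref{eq:x}) and (\ref{eq:cs}) unchanged, but a spin-dependent intrinsic transverse momentum would not. At large $x_{1,2}$ in $p\bar p$ collisions, the asymmetries at all $Q$ and $Q_T$ thus measure the same two scale-independent numbers, $a^2$ and $\nu$, up to second-order terms in $1-x_{1,2}$. A first-order departure from (\ref{eq:x}) could not be attributed to higher perturbative orders in the $u$-quark channel. It would point to other flavors or to nonperturbative spin dependence.

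\begin{thebibliography}{99}

\bibitem{RS} J.~P. Ralston and D.~E. Soper, Nucl. Phys. B {\bf 152}, 109 (1979).

\bibitem{PAX} V. Barone {\it et al.} (PAX Collaboration), hep-ex/0505054.

\bibitem{VW} W. Vogelsang and A. Weber, Phys. Rev. D {\bf 48}, 2073 (1993).

\bibitem{NLO} W. Vogelsang, Phys. Rev. D {\bf 57}, 1886 (1998);
O. Martin, A. Sch\"afer, M. Stratmann and W. Vogelsang, Phys. Rev. D {\bf 57}, 3084 (1998).

\bibitem{NNLO} L. Palma Conte, D. de Florian and G.~F. Volonnino, arXiv:2612.09045.

\bibitem{SSVY} H. Shimizu, G. Sterman, W. Vogelsang and H. Yokoya, Phys. Rev. D {\bf 71}, 114007 (2005).

\bibitem{KT} H. Kawamura and K. Tanaka, arXiv:0901.2798;
H. Kawamura, J. Kodaira and K. Tanaka, arXiv:0801.0026.

\bibitem{CSS} J.~C. Collins, D.~E. Soper and G. Sterman, Nucl. Phys. B {\bf 250}, 199 (1985).

\bibitem{GSV} D. Gutierrez-Reyes, I. Scimemi and A. Vladimirov, JHEP {\bf 07}, 172 (2018).

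\bibitem{Zhu} Y.~J. Zhu, arXiv:2509.17568; arXiv:2603.04039.

\bibitem{largex} G. Lustermans, W.~J. Waalewijn and L. Zeune, arXiv:1605.02740;
Z.-B. Kang, K. Samanta, D.~Y. Shao and Y.-L. Zeng, arXiv:2211.08341;
O. del Rio, A. Prokudin, I. Scimemi and A. Vladimirov, arXiv:2501.17274.

\bibitem{LSV} E. Laenen, G. Sterman and W. Vogelsang, Phys. Rev. D {\bf 63}, 114018 (2001).

\bibitem{BK} T.~H. Burnett and N.~M. Kroll, Phys. Rev. Lett. {\bf 20}, 86 (1968);
H.~W. Fearing, Phys. Rev. D {\bf 7}, 243 (1973).

\bibitem{BBS} S.~J. Brodsky, M. Burkardt and I. Schmidt, Nucl. Phys. B {\bf 441}, 197 (1995);
S. Moch, J.~A.~M. Vermaseren and A. Vogt, Nucl. Phys. B {\bf 889}, 351 (2014).

\bibitem{DMS} Yu.~L. Dokshitzer, G. Marchesini and G.~P. Salam, Phys. Lett. B {\bf 634}, 504 (2006);
B. Basso and G.~P. Korchemsky, Nucl. Phys. B {\bf 775}, 1 (2007).

\bibitem{fact} J.~C. Collins, D.~E. Soper and G. Sterman, hep-ph/0409313;
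J.~C. Collins, Nucl. Phys. B {\bf 394}, 169 (1993).

\bibitem{offdiag} G.~P. Korchemsky, Mod. Phys. Lett. A {\bf 4}, 1257 (1989);
A. Vogt, Phys. Lett. B {\bf 691}, 77 (2010).

\bibitem{FS} I. Feige and M.~D. Schwartz, Phys. Rev. D {\bf 90}, 105020 (2014).

\bibitem{BBJV} M. Beneke, A. Broggio, S. Jaskiewicz and L. Vernazza, arXiv:1912.01585, Eqs.~(2.8) and (3.7).

\bibitem{Ma} Y. Ma, JHEP {\bf 09}, 197 (2024); arXiv:2601.22144.

\bibitem{ADDM} C. Anastasiou, C. Duhr, F. Dulat and B. Mistlberger, JHEP {\bf 07}, 003 (2013).

\bibitem{LNZ} Y. Li, D. Neill and H.~X. Zhu, arXiv:1604.00392.

\bibitem{DDM} C. Duhr, F. Dulat and B. Mistlberger, Phys. Rev. Lett. {\bf 125}, 172001 (2020).

\bibitem{K4} C. Duhr, B. Mistlberger and G. Vita, Phys. Rev. Lett. {\bf 129}, 162001 (2022);
I. Moult, H.~X. Zhu and Y.~J. Zhu, JHEP {\bf 08}, 280 (2022).

\bibitem{BGMP} D. Boer, L. Gamberg, B. Musch and A. Prokudin, JHEP {\bf 10}, 021 (2011).

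\bibitem{Dixon} L.~J. Dixon, hep-ph/9601359.

\end{thebibliography}

\end{document}
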